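\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\db}{\overline\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A necessary and sufficient ellipticity condition for uniqueness in nonlinear Beltrami equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\frenchspacing

\begin{abstract}\noindent
We determine all measurable ellipticity bounds $k(z)$, $\|k\|_\infty<1$, that force the equation $\db f=\cH(z,\partial f)$ to have only one normalized homeomorphic solution. The condition is the divergence of an integral formed from two weighted capacities. In particular, the bound $k(z)\le(3-2\sqrt2)(1+c/\log|z|)$ near infinity guarantees uniqueness if and only if $c\le1$. This settles the borderline problem of Astala, Clop, Faraco, J\"a\"askel\"ainen and Sz\'ekelyhidi.
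\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: Primary 35J60; Secondary 30C62.}}

\section{Introduction}

A quasiconformal mapping of the plane is determined by its Beltrami coefficient and its values at two points. Thus the linear equation $\db f=\mu\,\partial f$, $\|\mu\|_\infty<1$, has exactly one \emph{normalized solution}, by which we mean a homeomorphic solution $f\in W^{1,2}_{\loc}(\C)$ with $f(0)=0$ and $f(1)=1$. Our general reference for this theory is \cite{AIM}.

\medskip

Only the existence part of this statement carries over to the nonlinear Beltrami equation
\begin{equation}\label{eq}
\db f(z)=\cH\bigl(z,\partial f(z)\bigr)\qquad\text{for almost every $z\in\C$},
\end{equation}
whose study goes back to Bojarski and Iwaniec \cite{BI}, \cite{Iw}. Throughout the paper $k:\C\to[0,1)$ is a measurable function with $\|k\|_\infty<1$, and
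$$
K(z)=\frac{1+k(z)}{1-k(z)}.
$$
The standing assumptions on $\cH:\C\times\C\to\C$ are
\begin{enumerate}
\item[(H1)] $z\mapsto\cH(z,\xi)$ is measurable for each $\xi\in\C$;
\item[(H2)] $|\cH(z,\xi_1)-\cH(z,\xi_2)|\le k(z)|\xi_1-\xi_2|$ for almost every $z$ and all $\xi_1,\xi_2$;
\item[(H3)] $\cH(z,0)\equiv0$.
\end{enumerate}
A normalized solution then exists \cite[Theorem 8.2.1]{AIM}. Astala, Clop, Faraco, J\"a\"askel\"ainen and Sz\'ekelyhidi \cite[Theorem 1.1]{ACFJS} proved that it is unique if
\begin{equation}\label{old}
\limsup_{|z|\to\infty}k(z)<3-2\sqrt2,\qquad\text{that is,}\qquad\limsup_{|z|\to\infty}K(z)<\sqrt2,
\end{equation}
and they gave counterexamples for every constant $k>3-2\sqrt2$. They left the case of equality in \eqref{old} open, expecting uniqueness to persist there. Uniqueness is the basic hypothesis in the later work \cite{ACFJ} on manifolds of solutions, and to our knowledge \eqref{old} has remained the best sufficient condition in terms of $k$ alone.

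\medskip

Here we find the exact condition on $k$. For a measurable weight $\sigma$, bounded away from $0$ and $\infty$, and for $r>1$, define the resistance $R_\sigma(r)$ of the annulus $1<|z|<r$ by
\begin{equation}\label{res}
\frac{2\pi}{R_\sigma(r)}=\inf_v\int_\C\sigma\,|\nabla v|^2 ,
\end{equation}
where $v\in W^{1,2}_{\loc}(\C)$ is real and continuous, with $v=0$ for $|z|\le1$ and $v=1$ for $|z|\ge r$. Put
$$
m(r)=\exp R_K(r),\qquad M(r)=\exp R_{1/K}(r).
$$
Up to bounded factors, these are the slowest and the fastest rates of growth of a normalized quasiconformal mapping with distortion at most $K(z)$; see Lemma \ref{growth}. Our main theorem reads as follows.

\begin{thm}\label{main}
For a measurable $k:\C\to[0,1)$ with $\|k\|_\infty<1$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $\cH$ satisfying (H1)--(H3), the equation \eqref{eq} has exactly one normalized solution.
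\item[(ii)] $\displaystyle\int_1^\infty\frac{m(r)^2}{M(r)}\,\frac{dr}{r}=\infty$.
\end{enumerate}
If the integral converges, then for some $\cH$ satisfying (H1)--(H3) the equation has a whole disc of normalized solutions $g+\lambda w$, where $|\lambda|\le1$ and $w\not\equiv0$.
\end{thm}

For constant $K$ one has $m(r)=r^{1/K}$ and $M(r)=r^K$, so that (ii) means $K\le\sqrt2$. To describe other explicit cases, let $K^*(s)$ denote the mean value of $K$ on the circle $|z|=s$, and say that $k$ \emph{forces uniqueness} if (i) holds.

\begin{cor}\label{explicit}
(a) The function $k$ forces uniqueness if
\begin{equation}\label{radial}
\int_1^\infty\exp\biggl(\int_1^r\Bigl(\frac{2}{K^*(s)}-K^*(s)\Bigr)\frac{ds}{s}\biggr)\frac{dr}{r}=\infty .
\end{equation}
If $k$ depends only on $|z|$, this condition is also necessary.

(b) If $k$ depends only on $\theta=\arg z$, it forces uniqueness if and only if $\int_0^{2\pi}K\,d\theta\le2\int_0^{2\pi}K^{-1}d\theta$.

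(c) Let $c\ge0$ and consider the bound
\begin{equation}\label{log}
k(z)\le(3-2\sqrt2)\Bigl(1+\frac{c}{\log|z|}\Bigr)\qquad\text{for all large $|z|$}.
\end{equation}
If $c\le1$, every such $k$ forces uniqueness. For each $c>1$, some such $k$ does not.
\end{cor}

Thus the expectation of \cite{ACFJS} is correct when $k(z)\le3-2\sqrt2$ near infinity, but it fails under the sole assumption $\limsup k(z)=3-2\sqrt2$. On the other hand, (b) shows that there are functions $k$ forcing uniqueness with $\limsup k(z)$ arbitrarily close to $1$.

\medskip

The paper \cite{ACFJS} also treats equations that are solved by the identity, that is, those with
\begin{enumerate}
\item[(H4)] $\cH(z,1)\equiv0$.
\end{enumerate}
For these, uniqueness is proved there when $\limsup k(z)<1/3$, is disproved for constants $k>1/3$, and is again expected in the borderline case. This endpoint behaves differently, since uniqueness fails already for the constant bound.

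\begin{thm}\label{ident}
If $\sup_{r>1}m(r)^2/r=\infty$, then for every $\cH$ satisfying (H1)--(H4) the identity is the only normalized solution of \eqref{eq}. If $k$ depends only on $|z|$, the condition takes the form
$$
\sup_{r>1}\int_1^r\Bigl(\frac{2}{K(s)}-1\Bigr)\frac{ds}{s}=\infty
$$
and is also necessary. In particular, for $k\equiv1/3$ some $\cH$ satisfying (H1)--(H4) admits infinitely many normalized solutions.
\end{thm}

Neither the points $0$ and $1$ nor their number is essential in Theorem \ref{main}. We prove it together with the following statement.

\begin{thm}\label{points}
Let $d\ge2$ and let $z_1,\dots,z_d\in\C$ be distinct. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $\cH$ satisfying (H1)--(H3), any two homeomorphic $W^{1,2}_{\loc}(\C)$-solutions of \eqref{eq} that agree at $z_1,\dots,z_d$ are equal.
\item[(ii)] $\displaystyle I_d:=\int_1^\infty\frac{m(r)^d}{M(r)}\,\frac{dr}{r}=\infty$.
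\end{enumerate}
\end{thm}

For constant $K$ the condition is $K\le\sqrt d$. For $d=2$ the theorem characterizes the functions $k$ that guarantee the uniqueness property of \cite{ACFJ}.

\medskip

We start from the observation of \cite{ACFJS} that the difference of two distinct normalized solutions $f,g$ is quasiregular of degree at least two. It therefore grows at least like $m^2$, while $f$ and $g$ grow at most like $M$. This only shows that $m^2/M$ is bounded. The new point is that the winding of $(f-g)/g$ keeps $f$ and $g$ from growing at the maximal rate: their logarithmic loss of growth controls the sum of $|f-g|/|g|$ over the preceding scales. The loss in turn makes this ratio larger, and the resulting differential inequality blows up when the integral diverges.

The extremal mappings of Section \ref{sec:growth}, and their relation to electrostatics in an inhomogeneous medium, belong to the classical theory of K\"uhnau \cite{Ku} and of Schiffer and Schober \cite{SS}. We prove the estimates that we need. One question we do not settle is the exact condition under the extra hypothesis (H4) when $k$ is not radial.

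\section{Extremal growth}\label{sec:growth}

A map $w\in W^{1,2}_{\loc}(\C)$ is \emph{$K(z)$-quasiregular} if $|\db w|\le k(z)|\partial w|$ almost everywhere, and \emph{$K(z)$-quasiconformal} if it is also a homeomorphism. By (H2) and (H3), solutions of \eqref{eq} and differences of solutions are $K(z)$-quasiregular. Let $\cQ$ be the class of $K(z)$-quasiconformal maps of $\C$ that fix $0$ and $1$. We write $A\asymp B$ if $C^{-1}B\le A\le CB$. In this section all constants depend only on $\|k\|_\infty$ and $d$.

We recall three results.
\begin{itemize}
\item If $\varphi$ is an $L$-quasiconformal map of $\C$ with $\varphi(0)=0$, then
\begin{equation}\label{qs}
\frac1{C_L}\Bigl|\frac z{z'}\Bigr|^{1/L}\le\frac{|\varphi(z)|}{|\varphi(z')|}\le C_L\Bigl|\frac z{z'}\Bigr|^{L},\qquad|z|\ge|z'|>0;
\end{equation}
see \cite[Corollary 3.10.4]{AIM}.

\item By the Sto\"ilow factorization \cite[Section 5.5]{AIM}, a nonconstant $K(z)$-quasiregular map of $\C$ equals $P\circ h$ with $P$ entire and $h\in\cQ$.

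\item Suppose that $H(z,\omega,\xi)$ vanishes for $\xi=0$, is Lipschitz in $\xi$ with a fixed constant less than $1$, and is Lusin measurable. For the last property it suffices that $H$ be continuous on the sets $X_j\times Y_j\times\C$, where $(X_j)$ and $(Y_j)$ are increasing sequences of compact sets, each covering almost all of $\C$. Then $\db f=H(z,f,\partial f)$ has a normalized solution \cite[Theorem 8.2.1]{AIM}.
\end{itemize}

Applying the last result to $H=\pm k(z)(\omega/\overline\omega)\,\overline\xi$, with $H=0$ for $\omega=0$, we obtain maps $f_+,f_-\in\cQ$ whose local logarithms $L_\pm=\log f_\pm$ satisfy
\begin{equation}\label{ext}
\db L_\pm=\pm k\,\overline{\partial L_\pm}\qquad\text{almost everywhere}.
\end{equation}
These two maps are fixed from now on. We use them as coordinates.

Let $Z=\C/2\pi i\mathbb Z$ be the flat cylinder, with variable $u=x+iy$, and let $Z(a,b)=\{a<x<b\}$. Choose one of the two signs and identify $\C\setminus\{0\}$ with $Z$ through $u=L_\pm(z)$. For $f\in\cQ$ set
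$$
F(u)=U+iV=\log\,(f\circ f_\pm^{-1})(e^u),\qquad p=F_u,\qquad q=F_{\bar u},
$$
and
$$
\Lambda(x)=x-\frac1{2\pi}\int_0^{2\pi}U(x+iy)\,dy .
$$
Then $F$ is a $\|K\|_\infty^2$-quasiconformal self-map of $Z$ with $F(0)=0$, and $V$ increases by $2\pi$ around each circle $x=\mathrm{const}$. By \eqref{qs}, the oscillation of $U$ on any $Z(a,a+1)$ is at most $C$. Hence
\begin{equation}\label{Lam}
\Lambda(0)=O(1),\qquad\log\frac{|f_\pm(z)|}{|f(z)|}=x-U(u)=\Lambda(x')+O(1)\quad\text{if $|x-x'|\le1$}.
\end{equation}
Integration along horizontal and vertical lines gives
\begin{equation}\label{lines}
\int_{Z(a,b)}U_x=2\pi\bigl(b-a-\Lambda(b)+\Lambda(a)\bigr),\qquad\int_{Z(a,b)}V_y=2\pi(b-a).
\end{equation}
Finally, the chain rule and \eqref{ext} show that, almost everywhere,
\begin{equation}\label{chain}
\frac{\partial f}{f}=(p\pm kq)\,\partial L_\pm,\qquad\frac{\db f}{f}=(q\pm kp)\,\overline{\partial L_\pm}.
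\end{equation}

The next lemma expresses $\pm\Lambda$ as the integral of a nonnegative density. It will be essential that this density controls the \emph{first} power of $\Re q$.

\begin{lem}\label{loss}
For $f\in\cQ$, the function $\ell=|p-1|^2-|q|^2\mp2\Re q$ satisfies
\begin{equation}\label{point}
|q|^2+|\Re q|\le C\ell\qquad\text{almost everywhere},
\end{equation}
and
\begin{equation}\label{int}
\int_{Z(0,S)}\ell=\pm2\pi\Lambda(S)+O(1),\qquad S\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Since $\partial L_\pm\neq0$ almost everywhere, \eqref{chain} gives $|q\pm kp|\le k|p\pm kq|$. Squaring and dividing by $1-k^2$, we get
$$
(1+k^2)|q|^2\le\mp2k\Re(p\overline q).
$$
Fix $\kappa\in(0,1)$, depending only on $\|k\|_\infty$, with $2k/(1+k^2)\le\kappa$ almost everywhere. Then $\mp\Re(p\overline q)\ge|q|^2/\kappa$; this holds also where $k=0$, since $q=0$ there. Consequently
$$
\ell=|p-1\pm q|^2\mp2\Re(p\overline q)-2|q|^2\ge|p-1\pm q|^2+2(\kappa^{-1}-1)|q|^2 .
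$$
Thus $|p-1|^2+|q|^2\le C\ell$. The definition of $\ell$ now yields $2|\Re q|\le\ell+|p-1|^2+|q|^2\le C\ell$, which proves \eqref{point}.

Let $J=|p|^2-|q|^2$ be the Jacobian of $F$. As $U_x=\Re(p+q)$ and $V_y=\Re(p-q)$, we have $\ell=J+1-2U_x$ for the upper sign and $\ell=J+1-2V_y$ for the lower sign. The two boundary curves of $F(Z(0,S))$ lie within bounded distance of the circles with real parts $0$ and $S-\Lambda(S)$. Therefore
$$
\int_{Z(0,S)}J=|F(Z(0,S))|=2\pi\bigl(S-\Lambda(S)\bigr)+O(1).
$$
Together with \eqref{lines} this gives \eqref{int}.
\end{proof}

\begin{lem}\label{growth}
For $|z|>1$ we have $|f_-(z)|\asymp m(|z|)$ and $|f_+(z)|\asymp M(|z|)$, and
$$
C^{-1}|f_-(z)|\le|f(z)|\le C|f_+(z)|\qquad\text{for every $f\in\cQ$}.
$$
\end{lem}

\begin{proof}
Lemma \ref{loss} shows that $\pm\Lambda(S)\ge-C$ for $S\ge0$. Since $x\ge-C$ when $|z|>1$, the last assertion follows from \eqref{Lam}.

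By \eqref{ext}, the gradients of $x=\Re L_\pm$ and $y=\Im L_\pm$ are orthogonal, and $|\nabla x|=K^{\pm1}|\nabla y|$. Hence, with $\sigma=K^{\mp1}$, a change of variables gives
$$
\int_\C\sigma|\nabla v|^2=\int_Z(v_x^2+\sigma^2v_y^2)\,dx\,dy .
$$
Among functions equal to $0$ for $x\le a$ and to $1$ for $x\ge b$, the minimum of this integral is $2\pi/(b-a)$. By \eqref{qs}, the circles $|z|=1$ and $|z|=r$ lie in $\{|x|\le C\}$ and $\{|x-S|\le C\}$, where $S=\log|f_\pm(r)|$. Comparing the classes of test functions, we find $S-2C\le R_\sigma(r)\le S+2C$; the lower bound is trivial if $S\le2C$. This and \eqref{qs} prove the first two assertions.
\end{proof}

\emph{From now on we use only the coordinate $u=L_+(z)$}, and we write $p_f$, $q_f$, $\ell_f$, $\Lambda_f$ to indicate the map. Define
$$
E(x)=\frac{|f_-(z)|^d}{|f_+(z)|},\qquad\text{where $z=f_+^{-1}(e^x)$}.
$$
By \eqref{qs} and \eqref{Lam}, every $g\in\cQ$ satisfies
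\begin{equation}\label{EL}
\frac{|f_-|^d}{|g|}\asymp E(x)\,e^{\Lambda_g(x)}\qquad\text{on $Z(x-1,x+1)$}.
\end{equation}
Moreover,
\begin{equation}\label{equiv}
I_d<\infty\quad\Longleftrightarrow\quad\int_0^\infty E(x)\,dx<\infty\quad\Longleftrightarrow\quad\sum_{j\ge0}E(j)<\infty .
\end{equation}
Indeed, \eqref{qs} provides $a>1$ such that the numbers $x_j=\log|f_+(a^j)|$ satisfy $1\le x_{j+1}-x_j\le C$. By \eqref{qs} and Lemma \ref{growth}, each of the three quantities in \eqref{equiv} is then comparable to $\sum_{j\ge0}|f_-(a^j)|^d/|f_+(a^j)|$.

\section{Uniqueness, Theorems \ref{main}, \ref{ident}, and \ref{points}}

The first lemma adapts the degree arguments of \cite[Section 2]{ACFJS}. Its constants, and those in the proofs of the theorems in this section, may depend on $f$ and $g$.

\begin{lem}\label{degree}
Let $f,g$ be $K(z)$-quasiconformal maps of $\C$ fixing $0$. Suppose that $f-g$ is $K(z)$-quasiregular and nonconstant, and that it takes the same value at $d\ge2$ distinct points. Put $\rho=(f-g)/g$. Then, for large $|z|$,
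\begin{equation}\label{basic}
|f-g|\ge C^{-1}|f_-|^d,\qquad|\rho|\le C,\qquad|f|\asymp|g| .
\end{equation}
On each circle $x=\mathrm{const}$ of $Z$ with $x$ large, $\rho$ has nonzero winding number about $0$, and $\max|\rho|\le C\min|\rho|$.
\end{lem}

\begin{proof}
Write $f-g=P\circ h$ with $h\in\cQ$. By \eqref{qs}, the entire function $P$ has polynomial growth, so it is a polynomial, of degree $n\ge d$. For large $|z|$ we thus have $|f-g|\asymp|h|^n\ge|h|^d$, and Lemma \ref{growth} gives the first estimate.

Consider a circle $x=\mathrm{const}$ with $x$ large. On it $|\rho|\asymp|h|^n/|g|$, so that $\max|\rho|\le C\min|\rho|$ by \eqref{qs}. The winding number of $\rho$ is $n-1\ne0$, whereas that of $1+\rho=f/g$ is $0$. These two numbers would agree if $|\rho|>1$ on the whole circle. Hence $\min|\rho|\le1$, which gives $|\rho|\le C$ and $|f|\le C|g|$. The reverse inequality follows by symmetry.
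\end{proof}

Next we show that a function with nonzero winding cannot stay large along a long cylinder unless the real part of its $\bar u$-derivative is large in $L^1$. A related lower bound for the $L^2$-norm of the divergence of a vector field with given degree is proved by Fourier methods in \cite[Theorem 4.1]{GNSV}. Our argument is topological. Its second step uses reachable sets to produce a transversal, a device familiar from dynamics; compare \cite{Co}.

\begin{lem}\label{flux}
Let $\rho$ be a continuous, nowhere vanishing complex function of class $W^{1,1}$ in a neighbourhood of $\overline{Z(a,b)}$. If $\rho$ has nonzero winding number on the circles $x=\mathrm{const}$, then
$$
\int_a^b\min_y|\rho(x+iy)|\,dx\le4\int_{Z(a,b)}|\Re\rho_{\bar u}|+4\pi\max_{\partial Z(a,b)}|\rho| .
$$
\end{lem}

\begin{proof}
After mollification we may assume that $\rho$ is smooth. Consider on $\overline{Z(a,b)}$ the vector field $X=i\overline\rho=(\Im\rho,\Re\rho)$. It has nonzero winding number, $|X|=|\rho|$, and
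$$
\curl X=\partial_x\Re\rho-\partial_y\Im\rho=2\Re\rho_{\bar u}.
$$
Extend $X$ continuously to $Z$, making it independent of $x$ for $x\le a$ and for $x\ge b$. Call an oriented finite polygonal path \emph{admissible} if each of its closed sides makes an angle less than $\pi/3$ with $X$ at every point of that side. Subpaths and concatenations of admissible paths are admissible.

\smallskip

\emph{Step 1: admissible paths are injective.} Consecutive sides cannot have opposite directions. So a noninjective admissible path would contain a simple closed admissible polygon $\Gamma$. By the angle condition, the increment of $\arg X$ along $\Gamma$ equals the sum of the exterior angles of $\Gamma$. By the Gauss--Bonnet formula, this sum is $\pm2\pi$ if $\Gamma$ is contractible in $Z$, and $0$ otherwise. But the increment of $\arg X$ is $0$ in the first case and nonzero in the second.

\smallskip

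\emph{Step 2: admissible paths cross $Z(a,b)$ in both directions.} Let $\Omega$ be the union of $\{x\le a\}$ and the open set of endpoints of nonconstant admissible paths starting in $\{x\le a\}$. Suppose that $\Omega$ does not meet $\{x\ge b\}$.

Since $X/|X|$ is uniformly continuous, there is $\varepsilon>0$ with the following property. If $|u'-u|\le\varepsilon$, and if a vector $v$ with $0<|v|\le\varepsilon$ makes an angle at most $\pi/4$ with $X(u)$, then the segment from $u'$ to $u'+v$ is admissible. In particular, $u'\in\Omega$ implies $u'+v\in\Omega$.

Let $\chi$ be the convolution of the characteristic function of $\Omega$ with a nonnegative mollifier supported in the $\varepsilon$-disc. Then $\chi(u+v)\ge\chi(u)$, and hence $\nabla\chi(u)\cdot v\ge0$, for all $v$ as above. It follows that
$$
\nabla\chi\cdot X>0\qquad\text{wherever $\nabla\chi\ne0$}.
$$
Now $\chi=1$ near one end of $Z$ and $\chi=0$ near the other. The level set of a regular value in $(0,1)$ consists of finitely many smooth Jordan curves and separates the two ends, so one of these curves is not contractible. Along it, $X$ has the same winding number as the normal field $\nabla\chi$, which is $0$ by the Gauss--Bonnet formula. This is a contradiction.

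Passing to a subpath, we obtain an admissible path $\gamma_1$ from $\{x=a\}$ to $\{x=b\}$ that lies in $Z(a,b)$ except for its endpoints. Interchanging the ends, we obtain such a path $\gamma_2$ from $\{x=b\}$ to $\{x=a\}$.

\smallskip

\emph{Step 3: Green's formula.} Put $t(x)=\min_y|\rho(x+iy)|$, $D=\int_{Z(a,b)}|\curl X|$ and $N=\max_{\partial Z(a,b)}|\rho|$. If an admissible path $\gamma$ joins the circles $x=\alpha$ and $x=\beta$ in either direction, where $a\le\alpha\le\beta\le b$, then
$$
\int_\gamma X\cdot du\ge\frac12\int_\gamma|X|\,|du|\ge\frac12\int_\alpha^\beta t(x)\,dx .
$$
If $\gamma_1$ and $\gamma_2$ are disjoint, then together with one arc of each boundary circle they form the boundary of a Jordan domain in $Z(a,b)$, traversed once. Green's formula gives $\int_a^bt\le D+4\pi N$.

Otherwise they meet at a point $u_0$, with real part $x_0$. Follow $\gamma_1$ up to $u_0$ and then $\gamma_2$ back to $\{x=a\}$. If $x_0>a$, this is a simple arc by Step 1, and with a suitable arc of $\{x=a\}$ it bounds a Jordan domain in $Z(a,b)$. Hence $\int_a^{x_0}t\le D+2\pi N$, which is trivially true also for $x_0=a$. Following first $\gamma_2$ and then $\gamma_1$, we get in the same way $\int_{x_0}^bt\le D+2\pi N$.

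In both cases $\int_a^bt\le2D+4\pi N$, as claimed.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i) in Theorems \ref{main} and \ref{points}]
Since normalized solutions exist, it is enough to treat Theorem \ref{points}. Let $f\ne g$ be homeomorphic solutions that agree at $d$ points. We show that $I_d<\infty$.

After subtracting constants we have $f(0)=g(0)=0$, and Lemma \ref{degree} applies. Fix $x_0\ge0$ such that its conclusions hold for $x>x_0-1$, and set
$$
t(x)=\min_y|\rho(x+iy)|,\qquad T(S)=\int_{x_0}^St(x)\,dx .
$$
Below, the subscripts $f$ and $g$ refer to the maps $f/f(1)$ and $g/g(1)$, which belong to $\cQ$.

As $1+\rho=f/g$, we have $\rho_{\bar u}=(1+\rho)(q_f-q_g)$. By \eqref{point} and Young's inequality, for every $\delta>0$,
$$
|\Re\rho_{\bar u}|\le|\Re q_f|+|\Re q_g|+|\rho|\bigl(|q_f|+|q_g|\bigr)\le\delta|\rho|^2+C_\delta(\ell_f+\ell_g).
$$
Lemma \ref{degree} gives $|\rho|\le C$ and $|\rho|^2\le Ct(x)$. Therefore Lemma \ref{flux} yields
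$$
T(S)\le C\delta\,T(S)+4C_\delta\int_{Z(0,S)}(\ell_f+\ell_g)+C,\qquad S>x_0,
$$
with $C$ independent of $\delta$ and $S$. Choose $\delta$ with $C\delta\le1/2$ and apply \eqref{int}. Since $|f|\asymp|g|$ implies $\Lambda_f=\Lambda_g+O(1)$, we find $c>0$ such that
\begin{equation}\label{key}
\Lambda_g(S)\ge c\,T(S)-C,\qquad S>x_0 .
\end{equation}
On the other hand, by \eqref{basic} and \eqref{EL},
$$
T'(S)=t(S)\ge C^{-1}E(S)\,e^{\Lambda_g(S)} .
$$
Combining this with \eqref{key}, we obtain
$$
\int_{x_0}^\infty E(S)\,dS\le C\int_{x_0}^\infty T'(S)\,e^{-cT(S)}\,dS\le\frac Cc .
$$
By \eqref{equiv}, $I_d<\infty$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{ident}]
By (H4), $g(z)=z$ is a solution. If $f$ is a different normalized solution, then \eqref{basic} with $d=2$ and Lemma \ref{growth} give $m(|z|)^2\le C|f(z)-z|\le C'|z|$ for large $|z|$. Hence $m(r)^2/r$ is bounded.
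\end{proof}

\section{Counterexamples}

As in the examples of \cite[Section 3]{ACFJS}, the solutions will grow as fast as possible, while their difference is a polynomial in a slowly growing map. For a general $k$ the solutions cannot be written down. We prescribe only the difference, and find the solutions from an auxiliary equation.

For $\tau\ge0$ define two odd maps of $\C$ by
$$
A_\tau(\xi)=\min\bigl\{|\xi|,(2\tau-|\xi|)_+\bigr\}\frac{\xi}{|\xi|},\qquad
B_\tau(\xi)=(|\xi|-2\tau)_+\frac{\xi}{|\xi|},
$$
and $A_\tau(0)=B_\tau(0)=0$. Both are jointly continuous in $(\tau,\xi)$. The differential of a map $\phi(|\xi|)\xi/|\xi|$ has singular values $|\phi'|$ and $\phi/|\xi|$, so both are $1$-Lipschitz in $\xi$. As $A_\tau=0$ for $|\xi|\ge2\tau$ and $B_\tau=0$ for $|\xi|\le2\tau$, the map $\alpha A_\tau+\beta B_\tau$ is Lipschitz with constant $\max\{|\alpha|,|\beta|\}$, for any $\alpha,\beta\in\C$. Note also that
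\begin{equation}\label{AB}
A_\tau(\xi)=\xi\ \text{ for $|\xi|\le\tau$},\qquad|A_\tau(\xi)|\le\tau,\qquad|B_\tau(\xi)-\xi|\le2\tau .
\end{equation}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorems \ref{main} and \ref{points}]
Suppose that $I_d<\infty$. Let $\mu_\pm=\db f_\pm/\partial f_\pm$, so that $|\mu_\pm|=k$ almost everywhere. For a small $\varepsilon>0$, to be chosen below, put
$$
w=\varepsilon\,P\circ f_-,\qquad P(\zeta)=\prod_{j=1}^d\bigl(\zeta-f_-(z_j)\bigr),\qquad\tau(z)=|\partial w(z)| .
$$
Then $w$ vanishes at $z_1,\dots,z_d$, and $\db w=\mu_-\partial w$. The function
$$
\cH_0(z,\xi)=\mu_-(z)A_{\tau(z)}(\xi)+\mu_+(z)B_{\tau(z)}(\xi)
$$
satisfies (H1)--(H3). Here and below we set such functions equal to $0$ for $z$ in the exceptional null sets. Let $g\in\cQ$ be a normalized solution of $\db g=\cH_0(z,\partial g)$. We claim that $\Lambda_g$ is bounded above on $[0,\infty)$ if $\varepsilon$ is small. The constants in the proof of this claim depend on neither $\varepsilon$ nor $g$.

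By \eqref{AB}, $|\db g-\mu_+\partial g|\le3|\partial w|$. Since $\mu_+\partial L_+=k\,\overline{\partial L_+}$, the formulas \eqref{chain} give
$$
\db g-\mu_+\partial g=(1-k^2)\,g\,q_g\,\overline{\partial L_+},\qquad
\partial w=\varepsilon f_-P'(f_-)\,(p_{f_-}+kq_{f_-})\,\partial L_+ .
$$
On $\{x\ge0\}$ the function $|f_-|$ is bounded away from $0$, and so
$$
|q_g|\le C\varepsilon\,\frac{|f_-|^d}{|g|}\,\bigl(|p_{f_-}|+|q_{f_-}|\bigr).
$$
The integral of $(|p_{f_-}|+|q_{f_-}|)^2$ over $Z(j,j+1)$ is at most $\|K\|_\infty^2$ times the area of the image of $Z(j,j+1)$ under the corresponding map $F$, and this area is bounded. By \eqref{EL} and the Cauchy--Schwarz inequality,
$$
\int_{Z(j,j+1)}|q_g|\le C\varepsilon\,E(j)\,e^{\Lambda_g(j)},\qquad j=0,1,2,\dots
$$
As $2\Re q=U_x-V_y$, it follows from \eqref{lines} that
$$
\Lambda_g(j+1)-\Lambda_g(j)=-\frac1\pi\int_{Z(j,j+1)}\Re q_g\le C_1\varepsilon\,E(j)\,e^{\Lambda_g(j)} .
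$$
Also $\Lambda_g(0)\le C_2$ by \eqref{Lam}. In view of \eqref{equiv}, we can fix $\varepsilon$ so small that
$$
C_1\varepsilon\,e^{C_2+1}\sum_{j\ge0}E(j)\le1 .
$$
Induction then gives $\Lambda_g(j)\le C_2+1$ for all $j\ge0$, and the claim follows from \eqref{Lam}. Since $E(j)\to0$, the claim and \eqref{EL} show that
\begin{equation}\label{small}
w(z)/g(z)\to0\qquad\text{as $z\to\infty$}.
\end{equation}

Now define
$$
\cH(z,\xi)=\db g(z)+\cH_0\bigl(z,\xi-\partial g(z)\bigr).
$$
Conditions (H1) and (H2) are clear. As $\cH_0$ is odd in $\xi$, we have $\cH(z,0)=\db g-\cH_0(z,\partial g)=0$, which is (H3). For $|\lambda|\le1$ the map $g_\lambda=g+\lambda w$ satisfies, by \eqref{AB},
$$
\cH(z,\partial g_\lambda)=\db g+\cH_0(z,\lambda\,\partial w)=\db g+\lambda\mu_-\partial w=\db g_\lambda .
$$
So $g_\lambda$ solves \eqref{eq}, and in particular it is quasiregular. By \eqref{small}, it tends to infinity at infinity and has winding number $1$ on large circles. The entire function in its Sto\"ilow factorization is therefore a polynomial of degree one, and $g_\lambda$ is a homeomorphism.

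The maps $g_\lambda$ are distinct and agree at $z_1,\dots,z_d$, which completes the proof of Theorem \ref{points}. For $d=2$, $z_1=0$ and $z_2=1$ they are all normalized, which completes the proof of Theorem \ref{main}, including its last assertion.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{ident}]
Let $k$ be radial. Then $m(r)=\exp\int_1^r\frac{ds}{sK(s)}$ by \eqref{means} below, which gives the stated form of the condition. Suppose that $m(r)^2\le Cr$ for $r>1$, and put
$$
h(z)=\begin{cases}z,&|z|\le1,\\ m(|z|)\,z/|z|,&|z|>1,\end{cases}\qquad w=h(h-1).
$$
For $r=|z|>1$ the singular values of $Dh$ are $m(r)/r$ and $m(r)/(rK(r))$. Hence $h\in\cQ$, and $|Dw|\le3m(r)^2/r$ for $r>1$. Thus $w$ is Lipschitz on $\C$, say with constant $N$. With $\mu_h=\db h/\partial h$, the function
$$
\cH(z,\xi)=\mu_h(z)\,A_{1/2}(\xi-1)
$$
satisfies (H1)--(H4). For $|\lambda|\le1/(2N)$ the map $z+\lambda w(z)$ is a bi-Lipschitz homeomorphism of $\C$ fixing $0$ and $1$. It solves \eqref{eq}, because $\cH(z,1+\lambda\,\partial w)=\lambda\mu_h\partial w=\lambda\,\db w$.

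If $k\equiv1/3$, then $K\equiv2$ and $m(r)^2=r$, so the construction applies.
\end{proof}

\section{Explicit bounds, Corollary \ref{explicit}}

\begin{proof}[Proof of Corollary \ref{explicit}]
Let a star denote the circular mean, as before. For every weight $\sigma$ we have the standard length--area estimates
\begin{equation}\label{means}
\int_1^r\frac1{\sigma^*(s)}\,\frac{ds}{s}\le R_\sigma(r)\le\int_1^r\Bigl(\frac1\sigma\Bigr)^{\!*}(s)\,\frac{ds}{s}.
\end{equation}
The first follows by testing \eqref{res} with the radial function whose derivative is proportional to $1/(s\sigma^*(s))$. For the second, any test function $v$ satisfies
$$
(2\pi)^2\le\biggl(\int_{1<|z|<r}\frac{|\nabla v|}{|z|}\biggr)^{2}\le\int_\C\sigma|\nabla v|^2\int_{1<|z|<r}\frac{1}{\sigma|z|^2}.
$$

(a) By \eqref{means},
$$
\log\frac{m(r)^2}{M(r)}\ge\int_1^r\Bigl(\frac2{K^*(s)}-K^*(s)\Bigr)\frac{ds}s ,
$$
with equality if $k$ is radial. Now apply Theorem \ref{main}.

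(b) If $\sigma$ depends only on $\theta$, then $\sigma^*$ is constant and $R_\sigma(r)=(\log r)/\sigma^*$. One inequality is in \eqref{means}, and the other holds because $\int_1^r|\nabla v|^2s\,ds\ge1/\log r$ on almost every ray. Thus $m(r)^2/M(r)=r^\alpha$ with $\alpha=2/K^*-1/(1/K)^*$. The integral in Theorem \ref{main} diverges exactly when $\alpha\ge0$, that is, when $K^*\le2(1/K)^*$.

(c) Let $k_0=3-2\sqrt2$. Since $(1-k_0)^2=4k_0$, the derivative of $(1+k)/(1-k)$ at $k_0$ is $1/(2k_0)$. Equality in \eqref{log} at $|z|=s$ therefore means that
$$
K=\sqrt2+\frac{c}{2\log s}+O\Bigl(\frac1{\log^2s}\Bigr),\qquad
\frac2K-K=-\frac{c}{\log s}+O\Bigl(\frac1{\log^2s}\Bigr).
$$
The function $2/K-K$ decreases in $K$. So under \eqref{log} the exponential in \eqref{radial} is at least a positive multiple of $(\log r)^{-c}$ for large $r$, and the integral diverges if $c\le1$.

If $c>1$, let $k$ be given by equality in \eqref{log} for $|z|\ge e^c$, and let $k=0$ elsewhere. Then $k$ is radial, $\|k\|_\infty\le2k_0<1$, and the exponential is comparable to $(\log r)^{-c}$ for large $r$. The integral converges, and by (a) this $k$ does not force uniqueness.
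\end{proof}

\end{document}
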